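# A Leak-Free Kapitza Trap with Optimal Amplitude Scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a Kapitza trap that holds a Bose-Einstein condensate forever within Gross-Pitaevskii theory. The potential is real and smooth, acts in a bounded region, and has zero time average at every point, yet it supports an exact normalizable Floquet solution. For a given well, its amplitude grows with the drive frequency as $\omega^{1/4}$, compared with $\omega$ for the trap realized by Jiang *et al.* We prove that the exponent $1/4$ is optimal among localized zero-mean drives. We also show that the drive acts as a trap on general single-atom states. All results are analytical.

---

A periodic drive can give a system properties that its time average lacks [1]. The classical examples are Kapitza's inverted pendulum [2] and the Paul trap [3]. For neutral atoms, Ref. [4] proposed a Gaussian potential of alternating sign, and Ref. [5] studied a condensate in an oscillating lattice. Jiang *et al.* [6] realized the Gaussian scheme with $^{87}$Rb. Their drive and its high-frequency effective potential [4,7] are

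$$
V_t=V_0\,e^{-2r^2/\sigma^2}\cos\omega t,\qquad
V_{\rm eff}=\frac{4V_0^2r^2}{m\sigma^4\omega^2}\,e^{-4r^2/\sigma^2}. \tag{1}
$$

This trap has two intrinsic limitations. Since $V_{\rm eff}$ is nonnegative and vanishes at infinity, it holds only decaying resonances [4]. A fixed barrier also requires $V_0\propto\omega$. In the experiment, $V_0$ was about 70 times the barrier, so that a beam displacement of 2% of the waist would destroy the trap.

Bound states of driven systems have been reported for an imaginary zero-mean potential [8], in tight-binding lattices [9], and for oscillating delta functions at exceptional parameters [10]. For bounded real potentials of finite range, their existence is an overdetermined problem, and escape is the generic behavior [11]. Separately, eikonal theory predicts that the quantum ponderomotive potential of a running wave can be attractive and has a Bragg resonance [12]. Static short-period potentials attract as well [13]. These effective descriptions do not exclude loss into the Floquet sidebands.

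In this letter, we use the attraction found in Ref. [12] to overcome both limitations. We cancel the loss into all sidebands exactly, with interactions included, and determine the smallest possible scaling of the amplitude. Deriving a potential from a prescribed wave function goes back to Ref. [14] and is common in shortcuts to adiabaticity [15]. The difficulty here is that the resulting potential must average to zero everywhere.

Specifically, we set $\hbar=m=1$, measure lengths in units of the trap size, and consider

$$
i\partial_t\psi=\left[-\tfrac12\Delta+V+g|\psi|^2\right]\psi,\qquad g\ge0, \tag{2}
$$

in $d=1,2$ or $3$ dimensions. Brackets $\langle\cdot\rangle$ denote the average over one period $T=2\pi/\omega$, primes denote $\partial_r$, and $\|\cdot\|$ is the $L^2$ norm.

The target is a static well $-u^2$. Here $u(r)\not\equiv0$ is any real smooth function supported inside a shell $0<r_1<r<r_2$, and the core radius $r_1$ may be arbitrarily small. Let $\phi(r)>0$ be an exponentially decaying condensate of $N$ atoms in this well,

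$$
\left[-\tfrac12\Delta-u^2+g\phi^2\right]\phi=\mu\phi,\qquad \mu<0. \tag{3}
$$

We write $K=\sqrt{2\omega}$ and $\mathcal D=\partial_r+(d-1)/(2r)$.

**Result 1.** *For every $\omega>0$ there is a real, smooth, $T$-periodic potential $V(r,t)$, with $\langle V\rangle=0$ everywhere and $V=0$ for $r\ge r_2$, for which Eq. (2) has a smooth $N$-atom solution obeying*

$$
\psi(r,t+T)=e^{-i\mu T}\psi(r,t),\qquad \psi=\phi\,e^{-i\mu t}\ \text{ for } r\ge r_2. \tag{4}
$$

*(a) At any fixed $\omega$, the density can be made uniformly as close to $\phi^2$ as desired.*

*(b) For any fixed $p\ge1$ and all sufficiently large $\omega$, one can achieve $|\psi|^2=\phi^2+O(\omega^{-1/4})$ with*

$$
V=-2\sqrt{pK}\;{\rm Re}\!\left[\tilde u\,e^{i(Kr+\theta-\omega t)}\right]+V_1, \tag{5}
$$

$$
\theta'=p+\frac{3u^2}{2p},\qquad
\tilde u=u+\frac{u^3}{2p^2}-\frac{i}{p}\,\frac{\mathcal D(u\phi)}{\phi}.
$$

*The remainder $V_1$ and its derivatives with respect to $\omega t$ stay bounded as $\omega\to\infty$. In particular, $\sup|V|=O(\omega^{1/4})$.*

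The working principle is as follows. For large $p$, Eq. (5) is a running wave with envelope $V_0=2\sqrt{pK}\,u$. It couples an atom at rest to the wave number $K+p$, with energy defect $(K+p)^2/2-\omega\simeq pK$. The second-order shift is then $-V_0^2/(4pK)=-u^2$. This estimate only motivates the construction, and the proof does not use it.

We first derive an exact counterpart of $V_{\rm eff}$. Take a real function $\alpha(r)>0$ and a complex function $Z(r)$ supported inside the shell. With $\nabla\!\cdot\! Z=Z'+(d-1)Z/r$, define

$$
\tau=e^{-i\omega t},\qquad \zeta=\frac{\nabla\!\cdot\! Z}{\alpha^2},\qquad y=\frac{i\omega Z}{\alpha^2},
$$

and assume $|\zeta|<1$. The density and radial velocity

$$
\rho=\alpha^2|1+\zeta\tau|^2,\qquad v=\frac{2\,{\rm Re}(y\tau)}{|1+\zeta\tau|^2} \tag{6}
$$

obey the continuity equation identically, because $\partial_t\rho=-2\,{\rm Re}(i\omega\tau\nabla\!\cdot\! Z)$ and $\rho v=2\,{\rm Re}(i\omega\tau Z)$. Put $S=-\int_r^\infty v\,dr$. Then $\psi=\sqrt\rho\,e^{iS-i\mu t}$ solves Eq. (2) exactly for the real periodic potential

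$$
V=\mu-\partial_tS-\frac{v^2}{2}+\frac{\Delta\sqrt\rho}{2\sqrt\rho}-g\rho. \tag{7}
$$

The time average of Eq. (7) has a closed form. The function $X=\tau/(1+\zeta\tau)$ is a geometric series in $\tau$, so $\langle X\rangle=\langle X^2\rangle=0$ and $\langle|X|^2\rangle=(1-|\zeta|^2)^{-1}$. Multiplying through by $|1+\zeta\tau|^2$ verifies that

$$
v=v_0+2\,{\rm Re}(\gamma X),\qquad
v_0=-\frac{2\,{\rm Re}(y\bar\zeta)}{1-|\zeta|^2},\qquad \gamma=y-v_0\zeta .
$$

We also have $\langle\ln\sqrt\rho\rangle=\ln\alpha$, $(\ln\sqrt\rho)'=\alpha'/\alpha+{\rm Re}(\zeta'X)$, and $\Delta\sqrt\rho/\sqrt\rho=\Delta\ln\sqrt\rho+[(\ln\sqrt\rho)']^2$. The condition $\langle V\rangle=0$ is therefore equivalent to

$$
\left[-\tfrac12\Delta+U_{\rm K}+g\alpha^2(1+|\zeta|^2)\right]\alpha=\mu\alpha, \tag{8}
$$

$$
U_{\rm K}=\frac{v_0^2}{2}+\frac{|\gamma|^2-|\zeta'|^2/4}{1-|\zeta|^2}. \tag{9}
$$

The positive terms in Eq. (9) equal $\langle v^2\rangle/2$, the kinetic energy of the micromotion, which is the origin of Eq. (1). The negative term comes from the quantum pressure and makes true binding possible. For given $Z$, Eq. (8) is a second-order ordinary differential equation for $\alpha$.

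For part (b), we set $\eta=1/K$ and choose

$$
Z=-i\eta^{3/2}h(r)\,e^{iKr},\qquad
s=\frac{h-i\eta\nabla\!\cdot\! h}{\alpha^2},\qquad s_0=\frac{h}{\alpha^2}.
$$

Then $\zeta=\eta^{1/2}se^{iKr}$ and $v_0=-{\rm Re}(s_0\bar s)/(1-\eta|s|^2)$. Moreover,

$$
2\gamma=K^{1/2}Pe^{iKr},\qquad \zeta'=iK^{1/2}Qe^{iKr},
$$

with $P=s_0-2\eta v_0s$ and $Q=s-i\eta s'$. The positive and negative terms of Eq. (9) are each of order $K$. They cancel at that order, because

$$
P-Q=\eta\Gamma,\qquad \Gamma=\frac{i\nabla\!\cdot\! h}{\alpha^2}+is'-2v_0s. \tag{10}
$$

Hence

$$
U_{\rm K}=\frac{v_0^2}{2}+\frac{{\rm Re}[\Gamma(\bar P+\bar Q)]}{4(1-\eta|s|^2)}
$$

is a smooth function of $(r,\alpha,\alpha',\eta)$, including at $\eta=0$. There $P=Q=s$ and $v_0=-|s|^2$, which gives

$$
U_{\rm K}\big|_{\eta=0}=\frac{3|h|^4}{2\alpha^8}-\frac{{\rm Im}(\bar hh')}{\alpha^4}. \tag{11}
$$

For $h=p^{-1/2}\phi^2ue^{i\theta}$ and $\alpha=\phi$, this equals $-u^2$. Thus $\phi$ solves Eq. (8) at $\eta=0$.

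To continue this solution to $\eta>0$, we introduce three real tuning parameters $\lambda_j$. At $\eta=0$, the linearization of Eq. (8) about $\phi$ is the symmetric operator

$$
L=-\tfrac12\Delta-\mu+3g\phi^2+\partial_\alpha(\alpha U_{\rm K})\big|_{\alpha=\phi}.
$$

On $[r_1,r_2]$, let $f_1,f_2$ be independent real radial solutions of $Lf=0$, and let $f_3$ be a real radial solution of $Lf_3=\phi$. In $h$ we replace $\theta'$ by $\theta'+\sum_j\lambda_jf_j/\phi$.

We now integrate Eq. (8) inward from $r_2$, starting from $\alpha=\phi$ and $\alpha'=\phi'$. For small $(\lambda,\eta)$, the solution exists on the whole interval, is positive, and depends smoothly on the parameters. We require

$$
\alpha(r_1)=\phi(r_1),\qquad \alpha'(r_1)=\phi'(r_1),\qquad
\int_{\rm shell}\left[\alpha^2(1+|\zeta|^2)-\phi^2\right]d^dx=0. \tag{12}
$$

These conditions hold at $\lambda=\eta=0$, and their Jacobian with respect to $\lambda$ is invertible there.

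To see this, let $\delta\lambda$ lie in its kernel and put $f=\sum_j\delta\lambda_jf_j$. By Eq. (11), the variation of $\alpha$ obeys $L\,\delta\alpha=u^2f/p$. Both $\delta\alpha$ and $\delta\alpha'$ vanish at $r_1$ and $r_2$, and $\int\phi\,\delta\alpha=0$. Green's identity on the shell gives

$$
\frac1p\int u^2f^2=\int fL\,\delta\alpha=\int\delta\alpha\,Lf=\delta\lambda_3\int\phi\,\delta\alpha=0. \tag{13}
$$

So $f$ vanishes on an interval. Applying $L$ gives $\delta\lambda_3=0$, and independence of $f_1,f_2$ gives $\delta\lambda_1=\delta\lambda_2=0$.

The implicit function theorem now solves Eq. (12) for all small $\eta$. It yields $\lambda=O(\eta)$ and $\alpha=\phi+O(\eta)$, together with all radial derivatives. Near $r_1$ and $r_2$ we have $Z=u=0$, so $\alpha$ and $\phi$ solve the same equation with the same data. Setting $\alpha=\phi$ outside the shell therefore gives a smooth global solution of Eq. (8).

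Equation (7) then has zero mean, vanishes for $r\ge r_2$, and is spatially uniform in the core. The last condition in Eq. (12) fixes the atom number at $N$. Since $\zeta=O(\eta^{1/2})$, we also have $\rho=\phi^2+O(\omega^{-1/4})$.

For part (a), we keep $\omega$ fixed, treat $\eta$ as an independent small parameter, and take

$$
Z=-i\eta^2h\,e^{ir/\eta},\qquad h=2\phi^2u\Big(1+\sum_j\lambda_jf_j/\phi\Big).
$$

Now $\zeta=\eta se^{ir/\eta}$, $|\zeta'|=|s-i\eta s'|$, $\gamma=O(\eta^2)$ and $v_0=O(\eta^3)$. Again $U_{\rm K}$ is smooth in $\eta$, and its value at $\eta=0$ is $-h^2/(4\alpha^4)$. This equals $-u^2$ for $\alpha=\phi$ and $\lambda=0$. We define $L$ and $f_j$ from this $U_{\rm K}$ at $\lambda=0$ and find $L\,\delta\alpha=2u^2f$. The argument of Eqs. (12) and (13) applies unchanged and gives $\rho=\phi^2+O(\eta)$.

It remains to derive Eq. (5) for part (b). Write $\psi=\alpha(1+\zeta\tau)e^{i\Theta-i\mu t}$ and $\chi=Kr-\omega t$. By Eq. (10),

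$$
\Theta'=v_0+{\rm Re}[(2\gamma+i\zeta')X]=v_0+\eta^{1/2}b(r,\chi),\qquad
b={\rm Re}\,\frac{\Gamma e^{i\chi}}{1+\eta^{1/2}se^{i\chi}}. \tag{14}
$$

The function $b$ is uniformly smooth and has zero mean in $\chi$. Its total radial derivative is $b_r+Kb_\chi$, and $\Theta=0$ at $r_2$. Therefore

$$
-\partial_t\Theta=-\omega\eta^{1/2}\!\int_r^{r_2}\! b_\chi\,dr
=\tfrac12K^{1/2}\Big[b+\int_r^{r_2}\! b_r\,dr\Big]
=\tfrac12K^{1/2}{\rm Re}(\Gamma e^{i\chi})+O(1).
$$

The last integral is $O(\eta)$ by another integration by parts, since $b_r$ also has zero mean in $\chi$. Inserting $\psi$ into Eq. (2) gives

$$
V=-\partial_t\Theta+{\rm Re}\left\{\left[\omega\zeta+\tfrac12\Delta\zeta+\left(\frac{\alpha'}{\alpha}+i\Theta'\right)\zeta'\right]X\right\}+O(1).
$$

Because $\omega=K^2/2$, the square bracket equals

$$
K^{1/2}e^{iKr}\left(i\mathcal Ds+\frac{i\alpha'}{\alpha}s-v_0s\right)+O(1)=\tfrac12K^{1/2}\Gamma e^{iKr}+O(1).
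$$

Thus $V=K^{1/2}{\rm Re}(\Gamma e^{i\chi})+O(1)$. Substituting $s=p^{-1/2}ue^{i\theta}+O(\eta)$ yields $\Gamma=-2\sqrt p\,\tilde ue^{i\theta}+O(\eta)$, which is Eq. (5). Derivatives with respect to $\omega t$ act only on $\chi$ and obey the same estimates. This proves Result 1.

The smaller amplitude reduces the sensitivity to beam displacement. Let $c(r)\ge0$ be a fixed smooth cutoff equal to one for $r\le r_2$, and put $A=\sup|V|$. Then $V$ is the sum of a repulsive potential $V+Ac$ and a static attractive potential $-Ac$. Displacing one against the other by $\delta$ leaves a static residual bounded by

$$
|V_{\rm res}|\le\delta\,A\sup|c'|=O(\delta\,\omega^{1/4}). \tag{15}
$$

For the Gaussian beams of Ref. [6] at fixed barrier height, the residual grows as $\delta\,\omega$.

One may ask whether some other zero-mean drive needs a smaller power of $\omega$. None does, even without radial symmetry. Let $w=(1+r^2)^{-1}$.

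**Result 2.** *Fix $g\ge0$, $N>0$ and $M>0$. There are $c_0,\omega_0>0$ with the following property. Suppose that $\omega\ge\omega_0$, and that $V$ is real and $T$-periodic with $\langle V\rangle=0$ and $|V|\le Aw$. If Eq. (2) has an $N$-atom solution that is $T$-periodic up to a constant phase and obeys $|\psi|\le Mw$, then*

$$
A\ge c_0\,\omega^{1/4}. \tag{16}
$$

The traps of Result 1(b) satisfy these hypotheses with $A=O(\omega^{1/4})$ and $M$ independent of $\omega$. The exponent is therefore sharp.

The proof uses Agmon's inequality (Appendix A of Ref. [16]), which was applied to Floquet sidebands in Ref. [11]. For all $f\in H^2(\mathbb R^d)$ and complex $|z|\ge1$,

$$
\|w^{1/2}f\|\le C|z|^{-1/2}\,\|w^{-1/2}(-\tfrac12\Delta-z)f\|. \tag{17}
$$

Suppose Eq. (16) fails, so that $A=o(\omega^{1/4})$ along a sequence $\omega\to\infty$. Choose the quasienergy with $|\mu|\le\omega/2$, and write $e^{i\mu t}\psi=\psi_0+\tilde\psi$ with $\tilde\psi=\sum_{n\ne0}\psi_ne^{-in\omega t}$.

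The function $(-\frac12\Delta-\mu-n\omega)\psi_n$ is the $n$th Fourier coefficient of $-(V+g|\psi|^2)e^{i\mu t}\psi$, whose modulus is at most $C(1+A)w^2$. In particular, $\psi_n\in H^2$. Since $|\mu+n\omega|\ge\omega/2$ for $n\neq0$, Eq. (17) and Parseval's identity give

$$
\big\langle\|w^{1/2}\tilde\psi\|^2\big\rangle^{1/2}\le C(1+A)\,\omega^{-1/2}\to0. \tag{18}
$$

We have $|\tilde\psi|\le2Mw$, and $w\in L^2$ for $d\le3$. It follows that $\langle\|\tilde\psi\|^2\rangle\to0$ and $\|\psi_0\|^2\to N$.

Because $\langle V\rangle=0$, the equation for the zeroth component is

$$
(-\tfrac12\Delta-\mu)\psi_0=-\langle V\tilde\psi\rangle-g\big\langle|\psi|^2(\psi_0+\tilde\psi)\big\rangle. \tag{19}
$$

By Eq. (18), $\|w^{-1/2}\langle V\tilde\psi\rangle\|\le CA(1+A)\omega^{-1/2}\to0$. The last term of Eq. (19) is bounded in the same weighted norm. If $|\mu|$ were unbounded, Eq. (17) would force $w^{1/2}\psi_0\to0$ along a subsequence. This is incompatible with $|\psi_0|\le Mw$ and $\|\psi_0\|^2\to N$.

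Hence $\mu$ is bounded, and $\psi_0$ is bounded in $H^2$. By Rellich's theorem and the common envelope $Mw$, a subsequence converges in $L^2$ to some $\psi_*\in H^2$ with $N$ atoms. The limit solves $(-\frac12\Delta+g|\psi_*|^2)\psi_*=\mu_*\psi_*$ with no potential. The virial identity

$$
\int|\nabla\psi_*|^2+\frac{dg}{2}\int|\psi_*|^4=0
$$

then gives $\psi_*=0$. This contradiction proves Result 2.

We next consider states other than the designed one. For a single atom, the drive acts as the static well in the high-frequency limit.

**Result 3.** *Let $V$ be the drive of Result 1(b). Let $\Psi$ and $\Phi$ solve the linear Schrödinger equation with potentials $V$ and $-u^2$, respectively, starting from the same Schwartz function, which need not be radial. For every $t_0>0$ there is a constant $C$, independent of $p$, such that*

$$
\limsup_{\omega\to\infty}\ \sup_{0\le t\le t_0}\|\Psi-\Phi\|\le C/p. \tag{20}
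$$

We first prove a general error bound. Let $\mathcal S=i\partial_t+\frac12\Delta$, and suppose a trial function $\Psi_a$ obeys

$$
(\mathcal S-V)\Psi_a=R+\sum_{n\neq0}a_n(t)e^{-in\omega t},
$$

with $V$ and all $a_n$ supported in a fixed ball. Define $\Lambda_\pm=\sum_{\pm n>0}\sup_t(\|a_n\|+\|\partial_ta_n\|)$ and $G_n=(n\omega+i+\frac12\Delta)^{-1}$.

For $n<0$ we have $\|G_n\|\le1/\omega$. For $n>0$ and $a$ supported in the ball, Eq. (17) gives $\|w^{1/2}G_na\|\le C\eta\|a\|$. Since $\|G_na\|^2=|{\rm Im}(G_na,a)|$, we also get $\|G_na\|\le C\eta^{1/2}\|a\|$.

Now add the corrector $\Xi=-\sum_ne^{-in\omega t}G_na_n$ to $\Psi_a$. The residual becomes

$$
R-V\Xi-\sum_ne^{-in\omega t}G_n(i\partial_ta_n-ia_n).
$$

With $A=\sup|V|$, unitarity and Duhamel's formula give, for $t\le t_0$,

$$
\|\Psi-\Psi_a\|\le\|\Psi-\Psi_a\|_{t=0}+C\Big[\sup_t\|R\|+(\eta^{1/2}+\eta A)\Lambda_++\eta^2(1+A)\Lambda_-\Big]. \tag{21}
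$$

We apply this to

$$
\Psi_a=\Phi+(pK)^{-1/2}\beta\,e^{i(\chi+\theta)},\qquad \beta=\Big(1+\frac ip\mathcal D\Big)(\tilde u\Phi).
$$

The function $\Phi$ is smooth, and $\tilde u=u+O(1/p)$ together with its derivatives. Up to terms of order $\eta^{1/2}$, which we include in $R$, the residual has three parts:

- The nonoscillating part is $R=\tilde u^*\beta-u^2\Phi=O(1/p)$.
- The large term with $n=1$ has amplitude
$$
\sqrt{K/p}\,\big[p\tilde u\Phi-\theta'\beta+i\mathcal D\beta\big]=-K^{1/2}p^{-3/2}\big[\mathcal D^2(\tilde u\Phi)+\tfrac32u^2\beta\big].
$$
- The remaining terms are $\sqrt{pK}\,\tilde u^*\Phi e^{-i(\chi+\theta)}$, $\tilde u\beta e^{2i(\chi+\theta)}$ and $-V_1\Phi$. The last has no zeroth harmonic, and by Result 1 its Fourier coefficients are summable uniformly in $\omega$.

At fixed $p$ we thus have

$$
\Lambda_+\le CK^{1/2}p^{-3/2}+O(1),\qquad \Lambda_-=O(K^{1/2}),\qquad A\le C\sqrt{pK}+O(1).
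$$

The right side of Eq. (21) is then at most $C/p+o(1)$. Since $\|\Psi_a-\Phi\|\to0$, Result 3 follows.

Equation (21) also rules out metastable trapping below the threshold of Result 2. Consider any zero-mean drive in a fixed ball whose Fourier coefficients satisfy $\sum_n\sup|\hat V_n|=o(\omega^{1/4})$. Taking the free evolution as $\Psi_a$ makes the right side tend to zero. On any fixed time interval, the atom then moves as if there were no drive.

For $g=0$, the trap can be loaded by a sudden switch. Equation (14) gives $\|\psi(0)-\phi\|\le C/p+O(\omega^{-1/4})$, and the overlap of two solutions is conserved. An atom prepared in the static ground state therefore stays in the Floquet bound state forever, with probability at least $1-C/p^2-o(1)$.

In summary, a real, smooth, zero-mean potential of finite range can hold an interacting condensate with no loss in mean-field theory, at any drive frequency. For every radial well of the form considered here, the required amplitude at high frequency scales as $\omega^{1/4}$, and no smaller power suffices.

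Several limits remain. Exact trapping requires the tuned waveform of Eq. (7), and we have not proved dynamical stability for $g>0$. Photon scattering, three-body loss, and incoherent collisions between the slow and fast components lie outside Eq. (2). We have also not computed the frequency above which Result 1(b) applies.

For $^{87}$Rb at the 2.4 kHz of Ref. [6], the spatial period $2\pi/K$ is about $1\,\mu$m, which is optically accessible. However, the barrier in that experiment exceeds $\hbar\omega$, whereas our expansion assumes a well much shallower than $\hbar\omega$. We therefore claim the scaling law and no numerical gain at those parameters.

The next steps are to find the Bogoliubov spectrum of the trapped state and to extend the exact construction to nonradial wells. Since Eq. (2) also describes paraxial light, the same waveforms give radiation-free versions of the Kapitza waveguides of Ref. [17].

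---

[1] M. Bukov, L. D'Alessio, and A. Polkovnikov, Adv. Phys. **64**, 139 (2015).

[2] P. L. Kapitza, Zh. Eksp. Teor. Fiz. **21**, 588 (1951).

[3] W. Paul, Rev. Mod. Phys. **62**, 531 (1990).

[4] I. Gilary, N. Moiseyev, S. Rahav, and S. Fishman, J. Phys. A **36**, L409 (2003).

[5] J. Martin, B. Georgeot, D. Guéry-Odelin, and D. L. Shepelyansky, Phys. Rev. A **97**, 023607 (2018).

[6] J. Jiang, E. Bernhart, M. Röhrle, J. Benary, M. Beck, C. Baals, and H. Ott, arXiv:2112.10954.

[7] S. Rahav, I. Gilary, and S. Fishman, Phys. Rev. Lett. **91**, 110404 (2003).

[8] B. T. Torosov, G. Della Valle, and S. Longhi, arXiv:1310.5309.

[9] S. Longhi and G. Della Valle, Sci. Rep. **3**, 2219 (2013).

[10] A. Rokhlenko, O. Costin, and J. L. Lebowitz, J. Phys. A **35**, 8943 (2002).

[11] O. Costin, R. D. Costin, and J. L. Lebowitz, arXiv:math-ph/0608030.

[12] I. Y. Dodin and N. J. Fisch, Phys. Rev. Lett. **112**, 205002 (2014); D. E. Ruiz and I. Y. Dodin, arXiv:1609.01681.

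[13] M. A. Cirone, G. Metikas, and W. P. Schleich, arXiv:quant-ph/0102065; V. Novičenko, J. Ruseckas, and E. Anisimovas, arXiv:1903.04971.

[14] J. von Neumann and E. Wigner, Phys. Z. **30**, 465 (1929).

[15] S. Masuda and K. Nakamura, Proc. R. Soc. A **466**, 1135 (2010); E. Torrontegui, S. Martínez-Garaot, A. Ruschhaupt, and J. G. Muga, Phys. Rev. A **86**, 013601 (2012).

[16] S. Agmon, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) **2**, 151 (1975).

[17] A. Alberucci, L. Marrucci, and G. Assanto, New J. Phys. **15**, 083013 (2013).
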